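\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf1}
\newcommand{\eps}{\varepsilon}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\title{Directed Singular-Value Sparsifiers\\ by Deleting One Arc at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anand recently proved that every unweighted directed graph on $n$ vertices
has an $\eps$-singular-value (SV) sparsifier with $O(n\log(2n)/\eps^2)$
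reweighted arcs and exactly the same in-degrees and out-degrees. That proof
combines an effective-resistance decomposition, the small-ball estimate
behind the Matrix Spencer theorem, and a partial-coloring theorem. We give a
short proof that uses none of the three. It needs only linear algebra and the
tail bound for a single Gaussian variable.

We delete one arc at a time and track a log-determinant potential. The
potential places the vertices in Euclidean space. There we find one dense
cluster of small diameter, and we reroute the weight of one arc inside it.
When $m$ arcs remain, this raises the potential by
$O(n^2\log(2n)/(\eps^2m^2))$, and summing over $m$ proves the theorem.
A change to one lemma gives the same support bound for arbitrary positive
weights, with no dependence on their ratio.
\end{abstract}

\section{Introduction and main results}

A spectral sparsifier of an undirected graph is a sparse reweighted subgraph
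with nearly the same Laplacian quadratic form~\cite{st,ss}. Batson, Spielman,
and Srivastava~\cite{bss} showed that $O(n/\eps^2)$ edges always suffice.
Their proof is elementary: it changes the graph one edge at a time and keeps
a barrier function under control.

For directed graphs, Ahmadinejad, Peebles, Pyne, Sidford, and
Vadhan~\cite{appsv} introduced singular-value (SV) approximation, a strong
notion that survives products of random-walk matrices. It forces every
in-degree and out-degree to be kept exactly, so arcs cannot be reweighted
separately. Anand~\cite{anand} proved that $O(n\log(2n)/\eps^2)$ arcs
suffice for unweighted inputs, using recent and substantial results from
matrix discrepancy. We show that a barrier argument, with one deletion per
step, is enough.

\subsection{Main results}

We identify a directed graph with its adjacency matrix.
Definition~\ref{def:sv} recalls SV approximation. The first statement is the
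main theorem of~\cite{anand}.

\begin{theorem}[Unweighted directed inputs]\label{thm:main}
Let $A\in\{0,1\}^{n\times n}$ and $0<\eps<1$. Then $A$ has a nonnegative
$\eps$-SV approximation $\widetilde A$ such that
$\supp\widetilde A\subseteq\supp A$, the row and column sums of
$\widetilde A$ equal those of $A$, and
\[
 |\supp\widetilde A|\le
 \min\left\{|\supp A|,\left\lceil C\frac{n\log(2n)}{\eps^2}\right\rceil\right\},
\]
where $C$ is an absolute constant. The entries of $\widetilde A$ can be
taken to be rationals with $O(\log(2n/\eps))$ bits.
\end{theorem}

Sections~\ref{sec:lift}--\ref{sec:iteration} contain the whole proof.
Section~\ref{sec:weighted} is not needed for it, and proves the following
extension.

\begin{theorem}[Weighted directed inputs]\label{thm:weighted}
Apart from the assertion about rational entries, Theorem~\ref{thm:main} holds
for every nonnegative $n\times n$ matrix $A$.
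\end{theorem}

The weighted bound in~\cite[Theorem~1.2]{anand} has an additional term
$n\log(2U)$, where $U$ is the weight ratio, and that paper asks whether the
term is necessary. Theorem~\ref{thm:weighted} shows that it is not.
Both theorems are existence statements. We do not reprove the separate
nearly linear-time algorithm of~\cite[Theorem~1.3]{anand}.

\subsection{Related work}

The first SV sparsifiers, in~\cite{appsv}, had $n\eps^{-2}\log^{O(1)}n$ arcs.
Lau, Wang, and Zhou~\cite{lwz} reached $O(n\log^5n/\eps^2)$ through expander
decomposition and a discrepancy walk. Anand~\cite{anand} instead bounds a
matrix variance on the effective-resistance pieces of Jambulapati, Sachdeva,
Sidford, Tian, and Zhao~\cite{jsstz}. The small-ball theorem of Akbas and
Sra~\cite{as} (see also Bansal and Kook~\cite{bk}) and the partial-coloring
theorem of Reis and Rothvoss~\cite{rr} turn this bound into a sparsification
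phase. The phases are joined by a composition lemma and by rounding steps
that keep the weight ratio bounded.

Very recently, Peng, Sachdeva, Zhang, and Zhao~\cite{pszz} constructed nested
resistance partitions with no logarithmic loss. Together with~\cite{as},
these give sparsifiers with $O(n/\eps^2)$ edges for the weaker Eulerian
notion of approximation, for arbitrary weights. One may expect their
partitions to remove the logarithm from~\cite{anand} as well. That route
keeps the discrepancy theorems and needs a more elaborate decomposition.
Our aim is a simple proof, and we do not claim the best support bound.

Several of our ingredients are known. Barrier potentials come
from~\cite{bss}, and optimizing the position of the barrier follows
Allen-Zhu, Liao, and Orecchia~\cite{alo}. Logarithmic barriers also appear
in~\cite{bk}. The closest precedent for our analysis is the discrepancy walk
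of Pesenti and Vladu~\cite{pv} and its matrix version in~\cite{lwz}. As they
do, we cancel the first-order term with a linear constraint and bound the
second-order term by a trace. Grouping edges by weight, centering inside a
cluster, and projecting onto the degree constraints are all used
in~\cite{jsstz,anand}.

Lemma~\ref{lem:cluster} is a weak form of the Euclidean low-diameter
partitions of Charikar, Chekuri, Goel, Guha, and Plotkin~\cite{ccggp},
combined with dimension reduction~\cite{jl}. We prove it directly by
thresholding densities, as in the correlated rounding of Kleinberg and
Tardos~\cite{kt}. The final rounding is the usual proof of flow integrality.
The use of a maximum spanning forest in Section~\ref{sec:weighted} follows
Bencz\'ur and Karger~\cite{benczur}.

\subsection{Overview of the proof}

The main change from earlier proofs is the metric in which we cluster.
Clusters of small effective resistance control a matrix variance, and the
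small-ball theorem is then needed to reach the operator norm without losing
another logarithm. We cluster in the metric defined by the current barrier,
and we do so afresh at every step. This bounds exactly the quantity that the
barrier measures.

In more detail, the potential assigns vectors $p_v,q_v$ to each vertex $v$ of
the bipartite lift. Their total energy along the edges is $B=O(n/\eps)$.
A degree-preserving change $\delta$ of the weights affects the potential
through the matrix
\[
 T=\sum_{e=(u,v)}\delta_e\,p_uq_v^\top
  =\sum_{e=(u,v)}\delta_e\,(p_u-p_v)(q_v-c)^\top,
\]
where the center $c$ is arbitrary. If $T$ is small and has trace zero, the
potential rises by $O(\|T\|_F^2)$.

When $m$ edges remain, most of them have energy $O(B/m)$, which controls the
factor $p_u-p_v$. To control $q_v-c$, we pass to a subgraph of large constant
average degree whose diameter is $O(\sqrt{\log n})$ edge lengths. This
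subgraph has far more edges than degree constraints, so an orthogonal
projection deletes one edge with $\|T\|_F^2=O(B^2\log n/m^2)$. Reducing the
support to $M$ edges therefore costs $O(B^2\log n/M)$. We can afford a total
of order $n$, which gives $M=O(n\log n/\eps^2)$. The error is always measured
against the input graph, so no approximations have to be composed.

\section{SV approximation and the bipartite lift}\label{sec:lift}

Fix a nonnegative $n\times n$ matrix $A$ and $0<\eps<1$. Logarithms are
natural unless a base is shown, and throughout
\[
 N=2n,\qquad \Lambda=\log(20N).
\]
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for
the Frobenius norm, $\dagger$ for the pseudoinverse, and $\1_i$ for a
coordinate vector. Put $D_L=\diag(A\1)$ and $D_R=\diag(A^\top\1)$, and let
\[
 R_L=D_L-AD_R^\dagger A^\top,\qquad R_R=D_R-A^\top D_L^\dagger A.
\]

\begin{definition}[SV approximation, normalized as in~\cite{anand}]
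\label{def:sv}
We call $\widetilde A$ an $\eps$-SV approximation to $A$ when
\[
 |x^\top(\widetilde A-A)y|\le\eps\sqrt{x^\top R_Lx}\,\sqrt{y^\top R_Ry}
 \qquad\text{for all }x,y\in\R^n.
\]
\end{definition}

The bipartite lift of $A$ is an undirected graph $(V,E)$ on $N$ vertices.
Its left vertices are the rows, its right vertices are the columns, and each
positive entry gives an edge $e=(u,v)$ of weight $a_e=A_{uv}$.
In a sum over edges $e$, the letters $u$ and $v$ always denote the left and
right ends of $e$.

Call $\delta\in\R^E$ \emph{balanced} if its entries sum to zero around every
vertex. Call $w\in\R^E$ \emph{feasible} if $w\ge0$ and $w-a$ is balanced.
The feasible vectors correspond to the nonnegative matrices $A_w$ that are
supported on $A$ and have its row and column sums.

If $\delta$ is balanced, then every function $h$ from $V$ to a vector space
satisfies
\begin{equation}\label{eq:balanced}
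 \sum_e\delta_eh(u)=\sum_e\delta_eh(v)=0.
\end{equation}
In particular, for any vectors $p_v,q_v$ $(v\in V)$ and $c$,
\begin{equation}\label{eq:center}
 \sum_e\delta_e\,p_uq_v^\top=\sum_e\delta_e\,(p_u-p_v)(q_v-c)^\top,
\end{equation}
because each extra term on the right depends on only one end of $e$.

Define the Laplacian of the lift, the resistance embedding, and the
normalized error by
\[
 L=\sum_ea_e(\1_u-\1_v)(\1_u-\1_v)^\top,\qquad
 r_v=L^{\dagger/2}\1_v,\qquad
 Z(w)=\sum_e(w_e-a_e)\,r_ur_v^\top.
\]

\begin{lemma}[The normalized error]\label{lem:lift}
Let $w$ be feasible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\|Z(w)\|\le\eps$, then $A_w$ is an $\eps$-SV approximation to $A$.
\item $\sum_e(a_e+w_e)(r_u-r_v)(r_u-r_v)^\top\preceq(2+2\|Z(w)\|)\,I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=w-a$ and $\Delta=\sum_e\delta_e\1_u\1_v^\top$, so that
$Z(w)=L^{\dagger/2}\Delta L^{\dagger/2}$.

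(a) A vector $z\in\ker L$ has $z_u=z_v$ on every edge, so
\eqref{eq:balanced} gives $\Delta z=\sum_e\delta_ez_u\1_u=0$ and likewise
$z^\top\Delta=0$. Hence $\Delta=L^{1/2}Z(w)L^{1/2}$, and
\[
 |f^\top\Delta g|\le\eps\sqrt{f^\top Lf}\,\sqrt{g^\top Lg}
 \qquad\text{for all }f,g\in\R^V.
\]
List the left coordinates first, and take $f=(x,D_R^\dagger A^\top x)$ and
$g=(D_L^\dagger Ay,y)$. Then $f^\top\Delta g=x^\top(A_w-A)y$. Expanding with
$L=\left(\begin{smallmatrix}D_L&-A\\-A^\top&D_R\end{smallmatrix}\right)$
gives $f^\top Lf=x^\top R_Lx$ and $g^\top Lg=y^\top R_Ry$.

(b) By \eqref{eq:balanced},
$\sum_e\delta_e(\1_u-\1_v)(\1_u-\1_v)^\top=-\Delta-\Delta^\top$. The sum in
(b) therefore equals
$L^{\dagger/2}(2L-\Delta-\Delta^\top)L^{\dagger/2}\preceq2I-Z(w)-Z(w)^\top$.
\end{proof}

\section{Dense clusters in Euclidean space}

A graph drawn with short edges contains a cluster of small diameter that
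keeps half of its density. Write $F[S]$ for the edges of $F$ with both ends
in $S$. Parallel edges are allowed in this section.

\begin{lemma}[One dense cluster]\label{lem:cluster}
Let $F$ be a nonempty set of edges on a vertex set $W$ with $|W|\le N$, and
let $\sigma>0$. Suppose that points $q_v\in\R^d$ $(v\in W)$ satisfy
$\|q_u-q_v\|\le\sigma$ on every edge of $F$. Then some nonempty
$S\subseteq W$ has
\[
 \frac{|F[S]|}{|S|}\ge\frac{|F|}{2|W|}
 \qquad\text{and}\qquad
 \max_{u,v\in S}\|q_u-q_v\|\le\sigma\sqrt{8\Lambda}.
\]
\end{lemma}
\begin{proof}
Rescale so that $\sigma=1$. Let $\varphi_v$ be the density of the Gaussian
$\mathcal N(q_v,I)$, and let $\xi$ be a standard normal variable. For an edge
$(u,v)\in F$, splitting $\R^d$ along the bisector of $q_u$ and $q_v$ gives
\[
 \int\min\{\varphi_u,\varphi_v\}
 =\Pr\bigl[|\xi|\ge\tfrac12\|q_u-q_v\|\bigr]
 \ge1-\frac1{\sqrt{2\pi}}\ge\frac35.
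\]
Let $\psi_v$ equal $\varphi_v$ at those $y\in\R^d$ for which
\begin{equation}\label{eq:typical}
 \langle y-q_v,\,q_z-q_v\rangle\le\sqrt{2\Lambda}\,\|q_z-q_v\|
 \qquad\text{for all }z\in W,
\end{equation}
and let $\psi_v=0$ elsewhere. Under $\varphi_v$, each of these inequalities
fails with probability at most
$\Pr[\xi>\sqrt{2\Lambda}]\le e^{-\Lambda}=1/(20N)$. Thus
$\int(\varphi_v-\psi_v)\le1/20$, and every edge has
$\int\min\{\psi_u,\psi_v\}\ge3/5-2/20=1/2$.

For $y\in\R^d$ and $h>0$, let $S(y,h)=\{v:\psi_v(y)>h\}$. Integrating first
over $h$, we find
\[
 \iint|S(y,h)|=\sum_{v\in W}\int\psi_v\le|W|,\qquad
 \iint|F[S(y,h)]|=\sum_{(u,v)\in F}\int\min\{\psi_u,\psi_v\}\ge\frac{|F|}2.
\]
Hence some nonempty $S=S(y,h)$ has the required density. If $u,v\in S$, then
$y$ satisfies \eqref{eq:typical} for both $u$ and $v$, so
\[
 \|q_u-q_v\|^2
 =\langle y-q_u,\,q_v-q_u\rangle+\langle y-q_v,\,q_u-q_v\rangle
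 \le2\sqrt{2\Lambda}\,\|q_u-q_v\|.\qedhere
\]
\end{proof}

\section{From a dense cluster to an exact deletion}

To delete an edge, we project its coordinate vector onto the constraints and
rescale. The next lemma shows that some edge can be deleted cheaply in this
way.

\begin{lemma}[Projecting one coordinate]\label{lem:project}
Let $H$ be a nonempty finite set, and let $\mathcal S\subseteq\R^H$ be a
subspace of codimension at most $|H|/4$. Let $C_e$ $(e\in H)$ be matrices of
equal size with $\|C_e\|_F\le\gamma$. Then some
$s\in\mathcal S\cap[-1,1]^H$ has a coordinate equal to $-1$ and satisfies
$\|\sum_es_eC_e\|_F^2\le8\gamma^2$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\mathcal S$, and let $\Omega$ be
the matrix whose columns are the $C_e$, written as vectors. Then
\[
 \sum_{e\in H}(1-\Pi_{ee})\le\frac{|H|}4,\qquad
 \sum_{e\in H}\|\Omega\Pi\1_e\|^2=\|\Omega\Pi\|_F^2
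 \le\|\Omega\|_F^2\le|H|\gamma^2.
\]
By the first bound, at least half of the indices have $\Pi_{ee}\ge1/2$. By the
second, one of those has $\|\Omega\Pi\1_e\|^2\le2\gamma^2$. Take
$s=-\Pi\1_e/\Pi_{ee}$. Then $s_e=-1$ and $\|\Omega s\|^2\le8\gamma^2$.
Finally, $\sum_f\Pi_{fe}^2=\Pi_{ee}$ gives
$\Pi_{fe}^2\le\Pi_{ee}-\Pi_{ee}^2\le1/4$ for $f\ne e$, so $|s_f|\le1$.
\end{proof}

We fix $K=2^{16}$, which is large enough for Section~\ref{sec:weighted} as
well. No attempt is made to optimize constants.

\begin{lemma}[One deletion]\label{lem:delete}
Let $A\in\{0,1\}^{n\times n}$, and let $w$ be feasible with
$m=|\supp w|\ge Kn\Lambda$. Suppose that vectors $p_v,q_v\in\R^d$ $(v\in V)$
and a number $B>0$ satisfy
\[
 \sum_e(a_e+w_e)\,\ell_e^2\le B,\qquad\text{where }
 \ell_e=\sqrt{\|p_u-p_v\|^2+\|q_u-q_v\|^2}.
\]
Then there is a feasible $w'$ with $\supp w'\subsetneq\supp w$ for which
$T=\sum_e(w'_e-w_e)\,p_uq_v^\top$ satisfies
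\[
 \tr T=0\qquad\text{and}\qquad\|T\|_F^2\le K\Lambda B^2/m^2.
\]
\end{lemma}
\begin{proof}
Set $\alpha=2B/m$. At least $m/2$ edges of $\supp w$ have
$(1+w_e)\ell_e^2\le\alpha$. Degrees are at most $n$, so the numbers $1+w_e$
lie in $[1,2n]$, and they fall into at most $\log_2(4n)\le2\Lambda$ dyadic
intervals. Hence there are a number $\theta$ and a set $F\subseteq\supp w$
with $|F|\ge m/(4\Lambda)\ge16N$ such that every $e\in F$ has
$\theta\le1+w_e<2\theta$ and
\[
 \ell_e\le\sigma:=\sqrt{\alpha/\theta}.
\]

Apply Lemma~\ref{lem:cluster} to $F$ and the points $q_v$, with $W=V$. We get
a set $S$ for which $H=F[S]$ has at least $8|S|$ edges. Let $c=q_z$ for any
$z\in S$, and for $e\in H$ put
\[
 C_e=w_e(p_u-p_v)(q_v-c)^\top,\qquad\text{so that}\qquad
 \|C_e\|_F\le2\theta\cdot\sigma\cdot\sigma\sqrt{8\Lambda}
 =2\alpha\sqrt{8\Lambda}.
\]
Let $\mathcal S\subseteq\R^H$ be defined by the equations
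\[
 \sum_{e\in H:\,e\ni z}s_ew_e=0\quad(z\in S),\qquad
 \sum_{e\in H}s_e\tr C_e=0.
\]
There are $|S|+1\le|H|/4$ of them, so Lemma~\ref{lem:project} provides a
vector $s\in\mathcal S$. Set $w'_e=(1+s_e)w_e$ on $H$ and $w'_e=w_e$
elsewhere. Then $w'-w$ is balanced, $w'\ge0$, and an edge with $s_e=-1$ leaves
the support. By \eqref{eq:center}, $T=\sum_{e\in H}s_eC_e$. Therefore
$\tr T=0$ and $\|T\|_F^2\le8\cdot32\Lambda\alpha^2=2^{10}\Lambda B^2/m^2$.
\end{proof}

\section{A log-determinant potential}

Set $d=2N$. For feasible $w$, define the symmetric $d\times d$ matrix
\[
 X(w)=\frac8\eps\begin{pmatrix}0&Z(w)\\Z(w)^\top&0\end{pmatrix}.
\]
Its spectrum is symmetric about zero, and its largest eigenvalue is
$\|X(w)\|=8\|Z(w)\|/\eps$. Our potential is
\[
 \Phi(w)=\min_{t>\|X(w)\|}\bigl\{d\cdot t-\log\det(tI-X(w))\bigr\}.
\]
The expression in braces tends to infinity at both ends of the range of $t$.
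The minimum is therefore attained, and differentiation shows that the
minimizer satisfies
\begin{equation}\label{eq:trace}
 \tr\bigl((tI-X(w))^{-1}\bigr)=d.
\end{equation}

\begin{lemma}[The potential bounds the error]\label{lem:potential}
We have $\Phi(a)=d$. If $\Phi(w)\le2d$, then $\|Z(w)\|\le\eps/2$.
\end{lemma}
\begin{proof}
Since $X(a)=0$, we have $\Phi(a)=\min_{t>0}d(t-\log t)=d$. For general $w$,
let $t$ be the minimizer. As $\tr X(w)=0$, the AM--GM inequality gives
$\det(tI-X(w))\le t^d$, so $\Phi(w)\ge d(t-\log t)$. If $\Phi(w)\le2d$, this
forces $t<4$, and hence $\|X(w)\|<4$.
\end{proof}

Our target for the support size is
\begin{equation}\label{eq:M}
 M=\left\lceil2304\,K\Lambda d/\eps^2\right\rceil.
\end{equation}

\begin{lemma}[The cost of one deletion]\label{lem:step}
Let $A\in\{0,1\}^{n\times n}$, and let $w$ be feasible with $\Phi(w)\le2d$ and
$m=|\supp w|>M$. Then there is a feasible $w'$ with
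$\supp w'\subsetneq\supp w$ and
\[
 \Phi(w')\le\Phi(w)+dM/m^2.
\]
\end{lemma}
\begin{proof}
Let $t$ attain the minimum in $\Phi(w)$, let $G=(tI-X(w))^{-1/2}$, and define
\[
 p_v=\sqrt{\frac8\eps}\;G\begin{pmatrix}r_v\\0\end{pmatrix},\qquad
 q_v=\sqrt{\frac8\eps}\;G\begin{pmatrix}0\\r_v\end{pmatrix}
 \qquad(v\in V).
\]
The matrix $Q=\sum_e(a_e+w_e)(r_u-r_v)(r_u-r_v)^\top$ satisfies $Q\preceq3I$
by Lemmas~\ref{lem:lift}(b) and~\ref{lem:potential}. With \eqref{eq:trace},
this gives
\[
 \sum_e(a_e+w_e)\,\ell_e^2
 =\frac8\eps\tr\left(G\begin{pmatrix}Q&0\\0&Q\end{pmatrix}G\right)
 \le\frac{24}\eps\tr(G^2)=\frac{24d}\eps.
\]
Since $m>M\ge Kn\Lambda$, Lemma~\ref{lem:delete} applies with $B=24d/\eps$ and
provides $w'$ and $T$. By the definition of $p_v$ and $q_v$,
\[
 Y:=G\bigl(X(w')-X(w)\bigr)G=T+T^\top.
\]
Thus $\tr Y=0$, and
\[
 \|Y\|_F^2\le4\|T\|_F^2\le\frac{4\cdot24^2K\Lambda d^2}{\eps^2m^2}
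 \le\frac{dM}{m^2}\le\frac14.
\]
In particular, the eigenvalues of $Y$ lie in $[-1/2,1/2]$. The matrix
$tI-X(w')=G^{-1}(I-Y)G^{-1}$ is then positive definite, so the same $t$ is
admissible in $\Phi(w')$. Using $-\log(1-y)\le y+y^2$ for $|y|\le1/2$, we
conclude that
\[
 \Phi(w')-\Phi(w)\le-\log\det(I-Y)\le\tr Y+\|Y\|_F^2\le dM/m^2.\qedhere
\]
\end{proof}

\section{The complete iteration}\label{sec:iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $w=a$, and apply Lemma~\ref{lem:step} as long as $|\supp w|>M$.
The support sizes at which we apply it are distinct integers greater than
$M$. After any number of steps, therefore,
\[
 \Phi(w)\le d+dM\sum_{m>M}\frac1{m^2}\le2d,
\]
which is the hypothesis needed for the next step. We end with a feasible $w$
such that $|\supp w|\le M$ and, by Lemma~\ref{lem:potential},
$\|Z(w)\|\le\eps/2$. Since $d=4n$ and $\Lambda\le6\log(2n)$, the number $M$
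is at most $\lceil Cn\log(2n)/\eps^2\rceil$ for an absolute constant $C$.
By Lemma~\ref{lem:lift}(a), this proves everything except rationality.

Let $k=\lceil4n^3/\eps\rceil$, and call an edge \emph{fractional} if its
weight is not a multiple of $1/k$. Degrees are integers, so no vertex meets
exactly one fractional edge. If fractional edges exist, they therefore contain
a cycle, which is even because the lift is bipartite. Raise and lower the
weights alternately along this cycle, at equal rates, until one of them
becomes a multiple of $1/k$. Repeating this gives a feasible $\widetilde w$ in
which every weight of $w$ has been rounded to a neighboring multiple of $1/k$.
Zero weights are never changed.

To bound the rounding error, we check that $\|r_v\|^2\le N$ for each
$v\in V$. The vector $f=L^\dagger\1_v$ satisfies $f_v=f^\top Lf=\|r_v\|^2$.
It sums to zero on the component of $v$, so $f_z\le0$ for some $z$ in that
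component. Cauchy--Schwarz along a path from $v$ to $z$ gives
$f_v^2\le(f_v-f_z)^2\le Nf^\top Lf=Nf_v$, as required. Consequently,
\[
 \|Z(\widetilde w)\|
 \le\|Z(w)\|+\sum_e|\widetilde w_e-w_e|\,\|r_u\|\,\|r_v\|
 \le\frac\eps2+\frac{n^2N}k\le\eps.
\]
By Lemma~\ref{lem:lift}(a), $\widetilde A=A_{\widetilde w}$ is an $\eps$-SV
approximation to $A$. Its entries are fractions $j/k$ with integers
$0\le j\le nk$, so they have $O(\log(2n/\eps))$ bits.
\end{proof}

\section{Arbitrary weights}\label{sec:weighted}

Before the final rounding, we used the assumption $A\in\{0,1\}^{n\times n}$
only to count dyadic intervals in Lemma~\ref{lem:delete}. For general
weights, we first contract the edges that are much heavier than the scale
under consideration.

\begin{lemma}[One deletion with arbitrary weights]\label{lem:delete-weighted}
Lemma~\ref{lem:delete} holds for every nonnegative $n\times n$ matrix $A$.
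\end{lemma}
\begin{proof}
Set $\alpha=2B/m$ and $F_0=\{e\in\supp w:w_e\ell_e^2\le\alpha\}$, so that
$|F_0|\ge m/2$. Let $\mathcal T$ be a maximum-weight spanning forest of
$(V,F_0)$ with respect to $w$. For $e\in F_0$, let $\mu_e$ be the least weight
on the path in $\mathcal T$ between the ends of $e$. Maximality gives
$\mu_e\ge w_e$. Since $\ell_e$ is the distance between $(p_u,q_u)$ and
$(p_v,q_v)$, the triangle inequality gives $\ell_e\le N\sqrt{\alpha/\mu_e}$.
The numbers $\hat w_e=\max\{w_e,\mu_e/N^2\}$ therefore satisfy
\[
 \hat w_e\ell_e^2\le\alpha,\qquad \hat w_e\le\mu_e\le N^2\hat w_e.
\]

\emph{Choosing a scale.}
For each $\theta\in\{2^j:j\in\mathbb Z\}$, let
$F_\theta=\{e\in F_0:\theta\le\hat w_e<2\theta\}$. Call an edge of
$\mathcal T$ \emph{heavy} if its weight is at least $2N^2\theta$. The heavy
edges divide $V$ into connected components, which we call \emph{blocks}.
Let $W_\theta$ be the set of blocks that meet $F_\theta$.

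An edge $e\in F_\theta$ has $\theta\le\mu_e<2N^2\theta$. Its path in
$\mathcal T$ thus has all weights at least $\theta$ and contains an edge that
is not heavy. So the ends of $e$ lie in different blocks, and each of those
blocks meets a forest edge with weight in $[\theta,2N^2\theta)$. A given
weight lies in this interval for at most $\log_2(4N^2)\le3\Lambda$ values of
$\theta$. Hence $\sum_\theta|W_\theta|\le6N\Lambda$, whereas
$\sum_\theta|F_\theta|\ge m/2\ge96N\Lambda$. Fix $\theta$ with
$|F_\theta|\ge16|W_\theta|>0$, and put $\sigma=\sqrt{\alpha/\theta}$.

\emph{Clustering the blocks.}
Choose a root in each block. Extend each $e=(u,v)\in F_\theta$ by heavy edges
to a path $P_e$ from the root of the block of $u$ to the root of the block of
$v$. We have $\ell_e\le\sigma$, and $\ell_f\le\sigma/N$ for heavy $f$, so
$P_e$ has total length at most $2\sigma$. Regard $F_\theta$ as a multigraph on
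$W_\theta$, and place each block at the point $q_z$ of its root $z$.
Lemma~\ref{lem:cluster}, applied with $2\sigma$, gives a set $S$ of blocks for
which $H=F_\theta[S]$ has at least $8|S|$ edges. Let $c$ be the point of one
block in $S$. Every vertex $z$ of a block in $S$ satisfies
$\|q_z-c\|\le2\sigma\sqrt{8\Lambda}+\sigma\le3\sigma\sqrt{8\Lambda}$.

\emph{Deleting an edge.}
For $e\in H$, define $\chi_e\in\R^E$ to be $+1$ on the edges that $P_e$
crosses from left to right, $-1$ on those it crosses from right to left, and
zero elsewhere. The entries of $\chi_e$ sum to zero around every vertex except
the two ends of $P_e$. So $|S|$ linear equations on $s\in\R^H$, one for each
root, ensure that $\delta=\sum_{e\in H}s_ew_e\chi_e$ is balanced. Put
\[
 C_e=w_e\sum_{f=(u',v')}\chi_e(f)\,(p_{u'}-p_{v'})(q_{v'}-c)^\top,
\]
so that
$\|C_e\|_F\le2\theta\cdot2\sigma\cdot3\sigma\sqrt{8\Lambda}
=12\alpha\sqrt{8\Lambda}$.
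Add the equation $\sum_es_e\tr C_e=0$, take $s$ from
Lemma~\ref{lem:project}, and set $w'=w+\delta$.

On $H$ we have $w'_e=(1+s_e)w_e\ge0$, and one of these weights is zero. The
only other edges that change are heavy, and a heavy edge $f$ has
$|\delta_f|\le2\theta|H|\le2N^2\theta\le w_f$. Thus $w'$ is feasible and
$\supp w'\subsetneq\supp w$. By \eqref{eq:center}, $T=\sum_{e\in H}s_eC_e$,
so $\tr T=0$ and
$\|T\|_F^2\le8\cdot1152\Lambda\alpha^2\le K\Lambda B^2/m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
With Lemma~\ref{lem:delete-weighted} in place of Lemma~\ref{lem:delete}, the
proof of Lemma~\ref{lem:step} applies to every nonnegative $A$. The first
paragraph of the proof of Theorem~\ref{thm:main} then gives the result.
\end{proof}

\section{Conclusion and future work}

The $O(n\log(2n)/\eps^2)$ bound for SV sparsifiers follows from one
potential function and one geometric fact about graphs with short edges.
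The logarithm enters our proof in two places: the squared diameter in
Lemma~\ref{lem:cluster}, and the number of weight scales in
Lemma~\ref{lem:delete}. The two losses do not multiply, since a cluster of
constant average degree is all that a deletion requires.

In view of~\cite{pszz}, it is natural to ask whether an argument of this kind
can reach $O(n/\eps^2)$ arcs. It would suffice to prove
Lemma~\ref{lem:delete} with $\Lambda$ replaced by a constant, and we do not
know whether that statement is true. A second question is whether many
deletions can share one embedding, which might lead to a simpler fast
algorithm.

\begin{thebibliography}{APP{$^+$}23}

\bibitem[APP{$^+$}23]{appsv}
A.~Ahmadinejad, J.~Peebles, E.~Pyne, A.~Sidford, and S.~Vadhan.
Singular value approximation and sparsifying random walks on directed graphs.
In \emph{FOCS}, 2023. arXiv:2301.13541.

\bibitem[AS26]{as}
E.~Akbas and S.~Sra.
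A proof of the Matrix Spencer conjecture. arXiv:2608.28816, 2026.

\bibitem[ALO15]{alo}
Z.~Allen-Zhu, Z.~Liao, and L.~Orecchia.
Spectral sparsification and regret minimization beyond matrix multiplicative
updates. In \emph{STOC}, 2015.

\bibitem[Ana26]{anand}
E.~Anand.
Directed singular-value sparsifiers with $O(n\log n/\eps^2)$ arcs.
arXiv:2611.14342, 2026.

\bibitem[BK26]{bk}
N.~Bansal and Y.~Kook.
A simpler proof of the Matrix Spencer theorem. arXiv:2609.16100, 2026.

\bibitem[BSS12]{bss}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41(6), 2012.

\bibitem[BK15]{benczur}
A.~A. Bencz\'ur and D.~R. Karger.
Randomized approximation schemes for cuts and flows in capacitated graphs.
\emph{SIAM Journal on Computing}, 44(2), 2015.

\bibitem[CCG{$^+$}98]{ccggp}
M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha, and S.~Plotkin.
Approximating a finite metric by a small number of tree metrics.
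In \emph{FOCS}, 1998.

\bibitem[JSS{$^+$}25]{jsstz}
A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian, and Y.~Zhao.
Eulerian graph sparsification by effective resistance decomposition.
In \emph{SODA}, 2025. arXiv:2408.10172.

\bibitem[JL84]{jl}
W.~B. Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space.
\emph{Contemporary Mathematics}, 26, 1984.

\bibitem[KT02]{kt}
J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise
relationships: metric labeling and Markov random fields.
\emph{Journal of the ACM}, 49(5), 2002.

\bibitem[LWZ24]{lwz}
L.~C. Lau, R.~Wang, and H.~Zhou.
Spectral sparsification by deterministic discrepancy walk.
arXiv:2408.06146, 2024.

\bibitem[PSZZ26]{pszz}
R.~Peng, S.~Sachdeva, P.~Zhang, and Y.~Zhao.
Nested effective resistance partitions and Eulerian sparsification.
arXiv:2612.03239, 2026.

\bibitem[PV23]{pv}
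L.~Pesenti and A.~Vladu.
Discrepancy minimization via regularization. In \emph{SODA}, 2023.

\bibitem[RR23]{rr}
V.~Reis and T.~Rothvoss.
Vector balancing in Lebesgue spaces.
\emph{Random Structures \& Algorithms}, 62(3), 2023.

\bibitem[SS11]{ss}
D.~A. Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{SIAM Journal on Computing}, 40(6), 2011.

\bibitem[ST11]{st}
D.~A. Spielman and S.-H. Teng.
Spectral sparsification of graphs.
\emph{SIAM Journal on Computing}, 40(4), 2011.

\end{thebibliography}
\end{document}
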